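\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,booktabs,enumitem}
\usepackage[margin=28mm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\X}{X^{s,\log,p}(\R^N)}
\newcommand{\Lsp}{\mathcal L_{s,p}}
\newcommand{\A}{\mathcal A}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\esssupp}{\operatorname{ess\,supp}}
\newcommand{\Rmon}{R_{\mathrm{mon}}}
\newcommand{\Rpos}{R_{\mathrm{pos}}}
\newcommand{\Dsch}{D_{\mathrm{Sch}}}
\newcommand{\Vsch}{V_{\mathrm{Sch}}}
\numberwithin{equation}{section}
\title{Sharp diameter and measure thresholds for the fractional logarithmic P\'olya--Szeg\H{o} inequality in high dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
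\begin{document}
\maketitle

\begin{abstract}
The kernel of the energy $\Lsp$ of the fractional logarithmic $p$-Laplacian changes sign at a radius $\Rpos$ and begins to increase at $\Rmon>\Rpos$. Hajaiej placed the largest support diameter that guarantees $\Lsp(u^*)\le\Lsp(u)$ between $\Rmon$ and $2\Rmon$, and left its value open for $N\ge2$. For each $1<p<\infty$ we solve this problem in all dimensions $N\ge N_0(p)$, for all orders $0<s<1$ at once.

\emph{First, the sharp diameter is $2\Rmon$.} For every nonnegative $u$ in the energy space,
\[
 \diam(\esssupp u)\le2\Rmon\quad\Longrightarrow\quad\Lsp(u^*)\le\Lsp(u).
\]

\emph{Second, there is a sharp threshold involving only the measure of the support.} The support may be unbounded, and
\[
 |\{u>0\}|\le|B_{\Rpos}|\quad\Longrightarrow\quad\Lsp(u^*)\le\Lsp(u).
\]
Every larger measure admits smooth counterexamples. In both results, equality holds only for translates of $u^*$.

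\emph{Third, the sharp diameter divided by $\Rmon$ tends to $2$ as $N\to\infty$, uniformly in $s$ and $p$.}

The main tool is a Riesz rearrangement inequality for a kernel that is not monotone. We also obtain a Faber--Krahn inequality, and monotonicity in $s$ of the deficit in the ordinary fractional P\'olya--Szeg\H{o} inequality.
\end{abstract}

\section{Introduction}
The fractional P\'olya--Szeg\H{o} inequality says that the Gagliardo seminorm of a nonnegative function $u$ is at least that of its Schwarz rearrangement $u^*$; see \cite{AL,FS}. It follows from the Riesz rearrangement inequality, because the kernel $r^{-N-sp}$ decreases. The derivative of this kernel in $s$ does not decrease. We ask how large the support of $u$ may be before the comparison fails for the differentiated energy.

Let $1<p<\infty$, $0<s<1$ and $q=N+sp$. Let $C_t>0$ be a normalization that is continuously differentiable near $s$, and put $b_s=C_s'/C_s$. The energy of the fractional logarithmic $p$-Laplacian is
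\[
 \Lsp(u)=\frac{C_s}{2p}\iint_{\R^{2N}}|u(x)-u(y)|^p\,
 \frac{b_s-p\log|x-y|}{|x-y|^{q}}\,dx\,dy .
\]
The space $\X$ consists of the functions $u\in L^p(\R^N)$ for which this integral converges absolutely. The kernel vanishes at $\Rpos$ and has its minimum at $\Rmon$, where
\[
 \Rpos=e^{b_s/p},\qquad\Rmon=e^{1/q}\Rpos .
\]
Let $\Dsch$ be the largest bound on $\diam(\esssupp u)$ that guarantees $\Lsp(u^*)\le\Lsp(u)$ for $0\le u\in\X$. Let $\Vsch$ be the largest such bound on $|\{u>0\}|$.

Hajaiej \cite{H} proved that $\Rmon\le\Dsch\le2\Rmon$. He obtained the doubled value for $N=1$, and in every dimension for functions whose superlevel sets are balls. The value of $\Dsch$ for $N\ge2$ is the main question left open there. He also showed that, for $N\ge2$, polarization and Steiner symmetrization can raise the energy as soon as the diameter exceeds $\Rmon$. Iterating these operations therefore cannot answer the question. For the measure, Chen, Chen and Hua \cite{CCH} observed, in their work on the Faber--Krahn inequality for $p=2$, that the negative part of the kernel is harmless when $u^*$ is supported in a ball of diameter at most $\Rpos$. That argument gives $\Vsch\ge2^{-N}|B_{\Rpos}|$.

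Theorem~\ref{thm:main} and Corollary~\ref{cor:thresholds} determine both thresholds in all but finitely many dimensions for each $p$:
\begin{center}
\begin{tabular}{lll}
\toprule
Threshold & Previously, $N\ge2$ & Here, $N\ge N_0(p)$ and all $s$\\
\midrule
Diameter & $\Rmon\le\Dsch\le2\Rmon$ & $\Dsch=2\Rmon$\\
Measure & $\Vsch\ge2^{-N}|B_{\Rpos}|$ & $\Vsch=|B_{\Rpos}|$\\
\bottomrule
\end{tabular}
\end{center}
Thus each of the two radii governs one sharp threshold. We do not compute $N_0(p)$, and we do not determine the thresholds for $2\le N<N_0(p)$. Theorem~\ref{thm:uniform} shows that $\Dsch/\Rmon\to2$ uniformly in $s$ and $p$.

The measure threshold has two further consequences. Corollary~\ref{cor:order} shows that the ordinary fractional P\'olya--Szeg\H{o} deficit increases with $s$ whenever $|\{u>0\}|\le|B_1|$. Corollary~\ref{cor:FK} gives the Faber--Krahn inequality for $\Lsp$ on all domains of measure at most $|B_{\Rpos}|$.

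The proof writes the energy gap as an integral over pairs of superlevel sets. When neither set is very small, Theorem~\ref{thm:riesz} shows that the pair contributes a nonnegative amount. This is a Riesz inequality for a kernel that need only decrease up to the \emph{radius} of the larger ball. In high dimensions the increasing part of the kernel has an exponentially small effect, while the stability constant of the Newtonian kernel decays more slowly than any exponential (Proposition~\ref{prop:newton}). When one set is very small, we only bound the contribution from below, in terms of the smaller of the two asymmetries. The possible loss is then absorbed by the other pairs of levels. The exact values $2\Rmon$ and $|B_{\Rpos}|$ enter through Lemma~\ref{lem:iso}, whose main part is a weighted isodiametric inequality.

Stability of the Riesz inequality in a fixed dimension is known from work of Burchard and Chambers \cite{BC}, Christ \cite{Ch}, Frank and Lieb \cite{FL}, and Fusco and Pratelli \cite{FP}. A quantitative fractional P\'olya--Szeg\H{o} inequality is proved in \cite{BP}. Our Lemma~\ref{lem:gauss} follows the scheme of \cite{Ch,FL}: spherical harmonics near the ball, then a continuous deformation. We track the dimension, as was done for the Sobolev inequality in \cite{DEFFL}.

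Sections~\ref{sec:prelim} and~\ref{sec:lemmas} collect notation and lemmas. Sections~\ref{sec:stability} and~\ref{sec:riesz} treat pairs of sets. Section~\ref{sec:main} proves the comparison theorems, and Section~\ref{sec:sharp} their optimality. The Faber--Krahn inequality is in the appendix.

\section{Definitions and preliminary results}\label{sec:prelim}
\subsection{Normalization}
We divide Lebesgue measure by the volume of the unit ball, also in convolutions. Thus $|B_\rho|=\rho^N$ and $dx=N\rho^{N-1}d\rho\,d\omega$, where $d\omega$ is the uniform probability measure on $\mathbb S^{N-1}$. Radial functions are identified with their profiles, $e_1$ is a fixed unit vector, and $\hat x=x/|x|$. We write
\[
 \langle f,Kg\rangle=\iint f(x)K(|x-y|)g(y)\,dx\,dy,\qquad
 \mathcal E_K(u)=\iint|u(x)-u(y)|^pK(|x-y|)\,dx\,dy .
\]
After a change of length unit and division by a positive constant, the kernel of $\Lsp$ is
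\[
 k(r)=\frac{r^{-q}}q\Bigl(\log\frac Rr-\frac1q\Bigr),\qquad
 -k'(r)=r^{-q-1}\log\frac Rr,
\]
where $R$ is $\Rmon$ in the new unit. We use $\Rmon$ as the unit in the diameter problem and $\Rpos$ in the measure problem. Accordingly, a set $F$ is \emph{admissible} if
\[
 \text{(D)}\quad R=1\ \text{ and }\ \diam F\le2,\qquad\text{or}\qquad
 \text{(V)}\quad R=e^{1/q}\ \text{ and }\ |F|\le1 .
\]
In case (D) the isodiametric inequality also gives $|F|\le1$. In both cases
\begin{equation}\label{eq:kbounds}
 k\ge-q^{-2},\qquad -k'(r)\ge r^{-N-1}\log(1/r).
\end{equation}
In Sections~\ref{sec:lemmas}--\ref{sec:main} we assume $N\ge6$, and we put $\Gamma(r)=r^{2-N}/(N-2)$.

\subsection{The deficit of a pair of sets}
The letters $E,F$ denote measurable sets with $|E|=a^N$, $|F|=b^N$ and $0<a\le b<\infty$. Define
\[
 M(r)=\int_{B_a}\int_{B_b}\one_{\{|x-y|<r\}}-\int_E\int_F\one_{\{|x-y|<r\}},
 \qquad D_K(E,F)=\int_0^\infty M(r)\,(-K'(r))\,dr .
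\]
By the Riesz inequality, $0\le M(r)\le a^N\min\{r,b\}^N$. Hence $D_k\in(-\infty,\infty]$, and $D_{K_1}\ge D_{K_2}$ whenever $K_1-K_2$ is nonincreasing.

Put $f=\one_E-\one_{B_a}$, $g=\one_F-\one_{B_b}$ and $U^K_\beta=K*\one_{B_\beta}$. If $K(\infty)=0$ and $\int\min\{r,1\}^N|K'|\,dr<\infty$, then
\begin{equation}\label{eq:expand}
 \begin{aligned}
 D_K(E,F)&=\langle\one_{B_a},K\one_{B_b}\rangle-\langle\one_E,K\one_F\rangle\\
 &=L_K(E;b)+L_K(F;a)-\langle f,Kg\rangle .
 \end{aligned}
\end{equation}
Here
\[
 L_K(E;b)=-\int fU^K_b=\int_0^\infty m_E(\rho)\,\bigl(-(U^K_b)'(\rho)\bigr)\,d\rho,
 \qquad m_E(\rho)=|B_a\cap B_\rho|-|E\cap B_\rho|\ge0,
\]
and similarly for $F$. The three terms in \eqref{eq:expand} depend on the origin, but their sum does not.

For $0\le u\in\X$ let $E_t=\{u>t\}$. The layer-cake argument of \cite{AL}, used in this form in \cite{H,BP}, gives $u^*\in\X$ and
\begin{equation}\label{eq:layer}
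 \mathcal E_k(u)-\mathcal E_k(u^*)
 =2p\iint_{0<t'<t}(p-1)(t-t')^{p-2}D_k(E_t,E_{t'})\,dt'\,dt,
\end{equation}
with absolute convergence; null levels contribute zero. Indeed, for an integrable kernel $K$ this follows from
\[
 \mathcal E_K(u)=2p(p-1)\iint_{0<t'<t}(t-t')^{p-2}\langle\one_{E_t},K(1-\one_{E_{t'}})\rangle\,dt'\,dt .
\]
Monotone convergence extends it to nonnegative nonincreasing kernels with $\mathcal E_K(u)<\infty$. The kernel $k$ is the difference of two of these, namely $(k-k(R))\one_{(0,R)}$ and $-k(\max\{r,R\})$.

\subsection{Asymmetry and shells}
Set
\[
 \A_0(E)=a^{-N}\int|f(x)|\min\Bigl\{1,\Bigl|\frac{|x|}a-1\Bigr|\Bigr\}dx,
 \qquad\A(E)=\inf_{z\in\R^N}\A_0(E-z)\le2 .
\]
With $\mu=\|f\|_1/(2a^N)$, we have $m_E(\rho)=|E\setminus B_\rho|\ge\mu a^N/2$ for $a\le\rho\le a(1+\mu/(4N))$. Therefore
\begin{equation}\label{eq:fraenkel}
 \frac{\|f\|_1^2}{32Na^{N-1}}\le\int_a^{2a}m_E(\rho)\,d\rho\le a^{N+1}\A_0(E).
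\end{equation}
In particular, $\A(E)=0$ only if $E$ is a ball up to a null set.

To \emph{split $f$ at width} $w\le1/N$ means to write $f=f_1+f_2$, where $f_1$ is the restriction of $f$ to the shell $\bigl||x|/a-1\bigr|\le w$. Put $\bar f(\omega)=\int|f_1(\rho\omega)|N\rho^{N-1}d\rho$. Then, with an absolute constant $C$,
\begin{equation}\label{eq:shell}
 \|f_2\|_1\le w^{-1}a^N\A_0(E),\qquad
 \|\bar f\|_{L^2(d\omega)}^2\le CNa^{2N}\A_0(E).
\end{equation}
For the second bound take $a=1$ and $v=\rho^N$. On each ray $\int|f_1|\,|v-1|\,dv\ge\bar f^2/4$, and $|v-1|\le eN|\rho-1|$ in the shell. The same notation is used for $g$.

\subsection{Known results used in the proofs}
\begin{enumerate}[label=(K\arabic*),leftmargin=*]
\item The Riesz inequality $\langle v,Kw\rangle\le\langle v^*,Kw^*\rangle$ holds for $v,w\ge0$ and nonincreasing $K\ge0$. By Newton's theorem, the mean of $\Gamma(|x-\beta\omega|)$ over $\omega$ is $\Gamma(\max\{|x|,\beta\})$. See \cite{LL}.
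\item Polarization of $E$ does not decrease $\langle\one_E,K\one_E\rangle$ for such $K$, and some sequence of successive polarizations of $E$ converges to $B_a$ in $L^1$ \cite{BS,Ba}.
\item Let two compact subsets of $\mathbb S^{N-1}$ have the measures of caps of radii $\theta_1,\theta_2>0$. Then some point of the first and some point of the second are at angle at least $\min\{\pi,\theta_1+\theta_2\}$. This is the spherical isoperimetric inequality \cite{Ba}.
\item The operator on $L^2(d\omega)$ with kernel $e^{-\tau|\omega-\omega'|^2}$ acts on spherical harmonics of degree $j$ by an eigenvalue $\lambda_j$ proportional to the Bessel function $I_{j+N/2-1}(2\tau)$. The Bessel recurrence and the bound $I_{n+1}(x)/I_n(x)\le x/(n+\sqrt{n^2+x^2})$ of \cite{Am} show that the $\lambda_j$ are positive and decreasing, with
\[
 \lambda_0\le\Bigl(1+\frac N{2\tau}\Bigr)\lambda_1,\qquad
 \lambda_2\le\frac{4\tau}{4\tau+N}\lambda_1 .
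\]
\item Let $0\le u\in\X$ have support diameter at most $2\Rmon$, and let almost every nonnull superlevel set be a ball. If $\Lsp(u^*)=\Lsp(u)$, then $u$ is a translate of $u^*$ \cite[Theorem~6.4]{H}.
\end{enumerate}

\section{Analytic and geometric lemmas}\label{sec:lemmas}
In this section $\rho_+=\max\{\rho,\beta\}$ and $\rho_-=\min\{\rho,\beta\}$. For $\rho<\beta$, the first lemma is a form of the expansion in \cite[Lemma~A.1]{H}.

\begin{lemma}[Slope of a ball potential]\label{lem:slope}
Let $K$ be Lipschitz, with $K'(r)=-r\psi(r)$, and let $\rho\ne\beta$. Then
\begin{equation}\label{eq:slope}
 -(U^K_\beta)'(\rho)=\beta^N\rho\int_{\mathbb S^{N+1}}\psi(|\rho e_1-\beta\xi|)\,d\xi,
\end{equation}
where $d\xi$ is the uniform probability measure. If $\psi(r)=r^{-N}$ for $r\ge|\rho-\beta|$, the integral equals $\rho_+^{-N}$. If $\psi(r)=r^{-\nu-2}\log(R/r)$ there, with $\nu\ge N$, it equals
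\begin{equation}\label{eq:series}
 \rho_+^{-\nu-2}\sum_{j\ge0}\Bigl(c_j\log\frac R{\rho_+}+d_j\Bigr)\Bigl(\frac{\rho_-}{\rho_+}\Bigr)^{2j},
 \qquad c_j>0,\quad d_j\ge0,\quad d_1\ge\tfrac12 .
\end{equation}
\end{lemma}
\begin{proof}
The divergence theorem gives $-(U_\beta^K)'(\rho)=N\beta^{N-1}\int K(|\rho e_1-\beta\omega|)\,\omega_1\,d\omega$. Integration by parts in $\omega_1$ gives $N\int\Phi(\omega_1)\omega_1\,d\omega=\int\Phi'(\xi_1)\,d\xi$, and \eqref{eq:slope} follows. Expanding the spherical mean in powers of the Laplacian of $\R^{N+2}$, we find
\begin{equation}\label{eq:mean}
 \int|\rho e_1-\beta\xi|^{-\nu-2}d\xi=\rho_+^{-\nu-2}\sum_{j\ge0}c_j\Bigl(\frac{\rho_-}{\rho_+}\Bigr)^{2j},
 \qquad c_j=\frac{(\frac\nu2+1)_j(\frac{\nu-N}2+1)_j}{(\frac N2+1)_j\,j!},
\end{equation}
where $(x)_j$ is the rising factorial. For $\nu=N-2$ only $j=0$ contributes. For $\nu\ge N$ apply $\log R+\partial_\nu$. Then $d_j=\partial_\nu c_j\ge0$ and $d_1=(2\nu+4-N)/(2N+4)\ge1/2$.
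\end{proof}

Put $H(r)=\min\{1,r^{2-N}\}$ and $W_\beta(\rho)=(\beta/\rho_+)^N$. Note that $|(\log H)'|\le N$.

\begin{lemma}[Exponential smallness of long interactions]\label{lem:lens}
For $0<\delta<1$ there is $c(\delta)>0$ such that, for $N\ge N(\delta)$,
\[
 U^H_\beta(\rho)\le e^{-c(\delta)N}W_\beta(\rho)
 \qquad\text{whenever }\rho_+\le1\text{ and }|\rho-\beta|\le1-\delta .
\]
\end{lemma}
\begin{proof}
If $\rho_+\le1-\delta/2$, use $U^H_\beta\le\beta^N$. Otherwise $\rho_-\ge\delta/2$. Let $|x|=\rho$, $r\ge1$ and $\lambda=\rho_-^2/2$, so that $\beta^2\ge\lambda\rho^2$. Every $y\in B_\beta\cap B_r(x)$ satisfies
\[
 |y-\lambda x|^2\le\lambda r^2+(1-\lambda)(\beta^2-\lambda\rho^2)
 \le\frac{r^2}{\rho_+^2}\bigl(\beta^2-\lambda\rho_-^2+\lambda^2\rho^2\bigr)
 \le\frac{r^2\beta^2}{\rho_+^2}\Bigl(1-\frac{\rho_-^4}4\Bigr).
\]
Now $U^H_\beta(\rho)=(N-2)\int_1^\infty|B_\beta\cap B_r(x)|\,r^{1-N}dr$. Use the last bound for $r\le2$, and $|B_\beta\cap B_r(x)|\le\beta^N$ for $r>2$. This gives
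$U^H_\beta(\rho)\le\bigl[2N(1-\delta^4/64)^{N/2}+2^{2-N}\bigr]W_\beta(\rho)$.
\end{proof}

\begin{lemma}[Weighted isodiametric inequality]\label{lem:iso}
Let $F$ be admissible, with $b\ge1/4$. For every choice of origin and every $\nu\ge q$,
\begin{equation}\label{eq:iso}
 \int_{1/8}^\infty m_F(\rho)\,\rho^{-\nu-1}\log\frac R\rho\,d\rho\ge0 .
\end{equation}
\end{lemma}
\begin{proof}
In case (V) the integrand is nonnegative for $\rho\le1$, and $m_F$ is nonincreasing on $[1,\infty)$. The integral is therefore at least
\[
 m_F(R)\int_1^\infty\rho^{-\nu-1}\log\frac R\rho\,d\rho=\frac{m_F(R)}\nu\Bigl(\frac1q-\frac1\nu\Bigr)\ge0 .
\]
Consider case (D). The integrand increases with $\nu$, so it suffices to treat $\nu=N$.

\emph{Step 1: reduction to a set of revolution.}
Let $h(\rho)=-\rho^{-N}(1+N\log\rho)$ for $\rho\ge1/8$, and extend $h$ by a constant to $[0,1/8]$. Since $h'=N^2\rho^{-N-1}\log\rho$ for $\rho>1/8$, the claim is $\int_Fh\le\int_{B_b}h$. Put $c=h(b)$. If $c\ge0$, then $h\ge c$ in $B_b$ and $h\le c$ outside, and we are done. Otherwise let $\varrho\ge1$ solve $h(\varrho)=c$. As $h\le c$ on $[b,\varrho]$, it is enough to prove
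\begin{equation}\label{eq:isogoal}
 \int_{F\setminus B_\varrho}(h-c)\le\int_{B_1\setminus F}(h-c)_+ .
\end{equation}
Keep $c$ fixed and replace $F$ by its closure; this only makes \eqref{eq:isogoal} harder. Then replace each nonnull section $F\cap\partial B_\rho$ by the closed cap of equal measure centered at $\rho e_1$, and discard the null sections. Both integrals are unchanged, and $\diam F\le2$ persists by (K3).

\emph{Step 2: a protruding point excludes part of a ray.}
Let $y\in F$ with $|y|>\varrho$. Since the sections are caps and $\diam F\le2$, we have $y_1>0$, and $y$ is within distance $1$ of the axis. Hence $y=\varrho\omega+ze_1$ with $\omega_1\ge0$ and $z>0$. In these coordinates $dy=N\varrho^{N-1}\omega_1\,dz\,d\omega$. Fix $\omega$ for which the set $Z$ of such $z$ is nonempty, and put
\[
 \zeta=z\omega_1,\qquad n=z^2(1-\omega_1^2),\qquad
 \sigma=\zeta+\frac n4,\qquad\bar\sigma=\zeta+\frac n2,\qquad\sigma_*=\sup_Z\sigma .
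\]
If $-r\omega\in F$ with $r\ge0$, then $(\varrho+r+\zeta)^2+n\le4$ for $z\in Z$, so $r\le2-\varrho-\sigma_*$. Thus \eqref{eq:isogoal} follows by integration in $\omega$ once we show
\begin{equation}\label{eq:ray}
 I:=\varrho^{N-1}\int_Z\bigl(h(|y|)-c\bigr)\omega_1\,dz
 \le\int_{(2-\varrho-\sigma_*)_+}^1\bigl(h(r)-c\bigr)_+r^{N-1}dr=:J .
\end{equation}
Suppose first that $2-\varrho-\sigma_*<1/8$. Since $\diam Z\le2$,
\[
 I\le2\varrho^{N-1}|c|=\frac{2(1+N\log\varrho)}\varrho\le2+\frac{2N}e
 \le\frac N2\log^28-\log8=\int_{1/8}^1h(r)r^{N-1}dr\le J .
\]

\emph{Step 3: comparison along the ray.}
Suppose now that $2-\varrho-\sigma_*\ge1/8$. We have
\[
 |y|\le\varrho+\bar\sigma,\qquad
 \omega_1\,dz=\frac\zeta{\bar\sigma}\,d\sigma,\qquad
 \frac\zeta{\bar\sigma}\le\frac{\sigma^2}{\bar\sigma^2},
\]
the last because $\sigma$ is the mean of $\zeta$ and $\bar\sigma$. The function $h'(\varrho+\sigma)/\sigma$ is nonnegative and nonincreasing in $\sigma$. Hence so is $(h(\varrho+\sigma)-c)/\sigma^2$, and
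\[
 I\le\int_0^{\sigma_*}\varrho^N\bigl(h(\varrho+\sigma)-c\bigr)\,d\sigma .
\]
For $0<\sigma<\sigma_*$ put $r=2-\varrho-\sigma$, $t=N\log\varrho$, $v=N\log(1+\sigma/\varrho)$ and $t'=-N\log r$. Then $t'\ge t+v$ and $|c|=(1+t)e^{-t}\le1$. We use the elementary inequality $(1+x)e^{-2x}\ge1-x$, $x\ge0$, first with $x=t$ and then with $x=v/2$:
\[
 \begin{aligned}
 r^N(h(r)-c)=t'-1+|c|e^{-t'}&\ge t+v-1+|c|e^{-t-v}\\
 &\ge t+v-1+(1-t)e^{-v}\\
 &\ge1+t-(1+t+v)e^{-v}=\varrho^N\bigl(h(\varrho+\sigma)-c\bigr).
 \end{aligned}
\]
Since $r\le1$, integration in $\sigma$ gives \eqref{eq:ray}.
\end{proof}

\section{Stability with subexponential constants}\label{sec:stability}
\begin{lemma}[Gaussian kernels]\label{lem:gauss}
Let $\gamma\ge1$ and $G(r)=e^{-\gamma Nr^2}$. There is $C(\gamma)$ such that, for $N\ge N(\gamma)$ and $|E|=1$,
\[
 D_G(E,E)\ge N^{-C(\gamma)}\langle\one_{B_1},G\one_{B_1}\rangle\,\A(E).
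\]
\end{lemma}
\begin{proof}
Constants depend only on $\gamma$. Put $\tau=\gamma N$, $\eta=1/(16\gamma+1)$ and $U=U_1^G$. Let $Q(v)=\langle v,Gv\rangle$, which is a nonnegative quadratic form, and $Q_\rho=Q(\one_{B_\rho})$.

\emph{Step 1: the constants of the ball.}
The function $h(r)=|B_1\cap B_1(re_1)|$ is a multiple of $\int_{r/2}^\infty(1-t^2)_+^{(N-1)/2}dt$. Hence $h'\le-\frac{N-1}4rh$, and $h(r)e^{Nr^2/16}$ is nonincreasing. We have $Q_\rho=\rho^{2N}\int e^{-\tau\rho^2|z|^2}h(|z|)\,dz$. Let $\mu_\rho$ be the mean of $|z|^2$ for the weight in this integral. A radially nonincreasing factor lowers the second moment of a Gaussian, so $2\mu_\rho\le N/(\tau\rho^2+N/16)$. For $\rho\le1$ this gives $2\tau\rho^2\mu_\rho\le(1-\eta)N$. As $\rho\,\partial_\rho\log Q_\rho=2N-2\tau\rho^2\mu_\rho$,
\begin{equation}\label{eq:smallset}
 Q_\rho\le\rho^{(1+\eta)N}Q_1\qquad(\rho\le1).
\end{equation}
With $\lambda_j$ as in (K4), we have $-U'(1)=N\lambda_1$ and
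\[
 N^2\lambda_1=-\int_{B_1}\Delta U=2\tau(N-2\tau\mu_1)Q_1\ge2\gamma\eta N^2Q_1 .
\]
Together with (K4), this yields
\[
 U(1)\le Q_1\le C\lambda_1,\qquad\lambda_0\le2\lambda_1,\qquad\lambda_2\le(1-\eta)\lambda_1 .
\]

\emph{Step 2: the linear term.}
Define $\ell(E)=\lambda_1^{-1}\min_z\int(\one_{B_1}-\one_{E-z})U$. The minimum exists because $\int_{E-z}U\to0$ as $z\to\infty$. Translate $E$ so that it is attained at $z=0$. Then
\[
 \lambda_1\ell=\int|f|\,|U-U(1)|,\qquad\int f\,\nabla U=0,\qquad D_G(E,E)=2\lambda_1\ell-Q(f).
\]
Split $f$ at width $N^{-2}$. For $x,y$ in the shell,
\begin{equation}\label{eq:freeze}
 G(|x-y|)=\bigl(1+O(\tfrac1N)\bigr)G(|\hat x-\hat y|),\qquad
 \nabla U(x)=-\bigl(1+O(\tfrac1N)\bigr)N\lambda_1\hat x .
\end{equation}
The second relation follows from the first, since $-U'(\rho)=N\int G(|\rho e_1-\omega|)\omega_1d\omega$ and $\lambda_0\le2\lambda_1$. Thus $|U-U(1)|=(1+O(1/N))\lambda_1|\rho^N-1|$ in the shell. By monotonicity, $|U-U(1)|\ge c\lambda_1/N$ off the shell. Consequently
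\begin{equation}\label{eq:ell}
 \|f_2\|_1\le CN\ell,\qquad\A(E)\le CN\ell .
\end{equation}
Let $\Phi_\pm(\omega)$ be the integrals of the positive and negative parts of $f_1(\rho\omega)$ against $d(\rho^N)$, and let $\Phi=\Phi_+-\Phi_-$. On each ray $\int|f_1|\,|\rho^N-1|\,d(\rho^N)\ge(\Phi_+^2+\Phi_-^2)/2$. Hence
\begin{equation}\label{eq:Phi}
 \|\Phi\|_2^2\le(2+C/N)\ell,\qquad\|\bar f\|_2^2\le C\ell .
\end{equation}

\emph{Step 3: sets close to the ball.}
Assume $\ell\le\ell_0:=N^{-3/\eta}$. Let $\Pi_j$ be the projection onto harmonics of degree $j$. Since $\int f=0$, we have $\|\Pi_0\Phi\|_2\le CN\ell$. Next, $rG(r)\le2G(r)+2G(2)$ and $G(2)\le U(1)$. Off the shell this gives
\[
 |\nabla U|\le4\tau\bigl(U+U(1)\bigr)\le CN^2|U-U(1)| .
\]
Therefore $|\int f_1\nabla U|=|\int f_2\nabla U|\le CN^2\lambda_1\ell$. By \eqref{eq:freeze},
\[
 \int f_1\nabla U=-N\lambda_1\int(\Phi+\widetilde\Phi)\,\omega\,d\omega,\qquad|\widetilde\Phi|\le C\bar f/N .
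\]
Since $\|\Pi_1\Psi\|_2=\sqrt N\,|\int\Psi\omega\,d\omega|$ for every $\Psi$, we get $\|\Pi_1\Phi\|_2\le CN^{-1}\ell^{1/2}+CN^{3/2}\ell$. As $\ell\le N^{-4}$, both $\|\Pi_0\Phi\|_2^2$ and $\|\Pi_1\Phi\|_2^2$ are at most $C\ell/N$. By \eqref{eq:freeze} and \eqref{eq:Phi},
\[
 Q(f_1)\le\sum_j\lambda_j\|\Pi_j\Phi\|_2^2+\frac CN\lambda_0\|\bar f\|_2^2
 \le\Bigl(2-2\eta+\frac CN\Bigr)\lambda_1\ell .
\]
The function $|f_2|$ is an indicator. The Riesz inequality, \eqref{eq:smallset} and \eqref{eq:ell} give
\[
 Q(f_2)\le(CN\ell)^{1+\eta}Q_1\le C\lambda_1\ell/N .
\]
By the triangle inequality for $Q^{1/2}$, we conclude that $D_G(E,E)\ge\eta\lambda_1\ell$ for large $N$.

\emph{Step 4: arbitrary sets.}
Assume $\ell(E)>\ell_0$. The polarization of a set in the half-space $\{x\cdot n<t\}$ depends continuously on $t$ in $L^1$, and tends to the set itself as $t\to\infty$. Every polarization can therefore be reached along a continuous path of polarizations of the same set. The functional $\ell$ is continuous in $L^1$ and vanishes on balls. By (K2) there is thus a set $E'$ with $|E'|=1$, $\ell(E')=\ell_0$ and $Q(\one_{E'})\ge Q(\one_E)$. Step 3 gives $D_G(E,E)\ge\eta\lambda_1\ell_0$.

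In all cases $D_G(E,E)\ge\eta\lambda_1\min\{\ell,\ell_0\}$. The lemma follows from \eqref{eq:ell}, $\A\le2$ and $Q_1\le C\lambda_1$.
\end{proof}

\begin{proposition}[Newtonian stability for unequal volumes]\label{prop:newton}
For $\varepsilon>0$, $N\ge N(\varepsilon)$ and all $E,F$ with $a\le b$,
\[
 D_\Gamma(E,F)\ge e^{-\varepsilon N}a^{N+2}\A(E).
\]
\end{proposition}
\begin{proof}
By scaling assume $a=1$. Let $\gamma=\max\{1,1/\varepsilon\}$ and $\tau=\gamma N$. Let $\varphi$ be the probability density proportional to $e^{-2\tau|x|^2}$. Put $v=\varphi*\one_E$, $v_0=\varphi*\one_{B_1}$ and $\Theta(\rho)=\int_{B_\rho}(v_0-v^*)$. The Riesz inequality gives $\Theta\ge0$. By Newton's theorem $\Gamma-\Gamma*\varphi$ is nonincreasing. Using the Riesz inequality again, and $b\ge1$,
\[
 D_\Gamma(E,F)\ge D_{\Gamma*\varphi}(E,F)\ge\int(v_0-v^*)U^\Gamma_b
 \ge\int_0^\infty\Theta(\rho)\min\{\rho,1\}^N\rho^{1-N}d\rho .
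\]
Since $r^N\varphi(r)\le\int_{B_r}\varphi\le1$, the kernel $4\tau\Gamma-\varphi$ is nonincreasing. So is its convolution with $\one_{B_1}$, which means $|v_0'(\rho)|\le4\tau\min\{\rho,1\}^N\rho^{1-N}$. Hence
\[
 \|v_0\|_2^2-\|v\|_2^2\le2\int(v_0-v^*)v_0=2\int_0^\infty\Theta\,|v_0'|\,d\rho\le8\tau D_\Gamma(E,F).
\]
As $\varphi*\varphi$ is a multiple of $G$, Lemma~\ref{lem:gauss} bounds the left side below by $N^{-C(\gamma)}\|v_0\|_2^2\A(E)$. The probability density $v_0$ has second moment at most $1+1/(4\gamma)$. It therefore has mass at least $c(\gamma)>0$ in the ball of radius $(1+1/(2\gamma))^{1/2}$. By Cauchy--Schwarz, $\|v_0\|_2^2\ge c(\gamma)^2e^{-N/(4\gamma)}$, and the claim follows.
\end{proof}

To control both sets from one center, we use the weighted quantity
\[
 \mathcal B=\int|g(y)|\,w(|y|)\min\Bigl\{\frac1N,\bigl||y|-b\bigr|\Bigr\}dy,
 \qquad w(\rho)=W_a(\min\{\rho,b\}).
\]

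\begin{lemma}[A common center]\label{lem:center}
Let $a_0,\varepsilon\in(0,1)$, $N\ge N(a_0,\varepsilon)$ and $a_0\le a\le b\le1$. The origin can be chosen so that
\[
 \mathcal S:=a^N\bigl(\A_0(E)+\A_0(F)\bigr)+\mathcal B\le e^{\varepsilon N}D_\Gamma(E,F).
\]
\end{lemma}
\begin{proof}
Constants depend only on $a_0$. Choose the origin with $\A_0(E)\le2\A(E)$. Since $w\ge(a/b)^N$, we have $a^N\A_0(F)\le CN\mathcal B$.

Let $P=\min\{\Gamma,\Gamma(1/N)\}$. This is the Newtonian potential of the uniform probability measure on $\partial B_{1/N}$. We have $D_\Gamma\ge D_P$ and $L_P(E;b)\ge0$. By Newton's theorem,
\[
 -(U^P_a)'(\rho)\ge(a-1/N)^N\rho^{1-N}\ge c\,w(\rho)\qquad(a-1/N\le\rho\le b+1/N).
\]
The function $U^P_a$ is nonincreasing, $w=1$ on $[0,a]$, and $w$ varies by a bounded factor on intervals of length $1/N$. It follows that $L_P(F;a)\ge c\mathcal B$.

Split $f$ at width $N^{-3}$ and $g$ at width $N^{-2}$. Since $|(\log P)'|\le N^2$, we have $P(|x-y|)\le CP(|a\hat x-b\hat y|)$ on the two shells. The spherical mean of the last kernel is at most $\Gamma(b)$. The Schur test and \eqref{eq:shell} give
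\[
 |\langle f_1,Pg_1\rangle|\le Ca^N\bigl(\A_0(E)\A_0(F)\bigr)^{1/2}
 \le C\bigl(Na^N\A_0(E)\,\mathcal B\bigr)^{1/2}.
\]
Newton's theorem, applied to the whole shell of $f$, gives $P*|f_1|\le CN^{-3}w$. Hence $|\langle f_1,Pg_2\rangle|\le C\mathcal B/N$. Finally $P*|g|\le2U_1^\Gamma(0)\le C$, so $|\langle f_2,Pg\rangle|\le CN^3a^N\A_0(E)$. For large $N$, \eqref{eq:expand} now yields
\[
 D_\Gamma(E,F)\ge c\,\mathcal B-CN^3a^N\A_0(E).
\]
Apply Proposition~\ref{prop:newton} with $\varepsilon/2$.
\end{proof}

\section{A Riesz inequality for a non-monotone kernel}\label{sec:riesz}
The next theorem needs no assumption on the diameters or relative position of the sets.

\begin{theorem}[Riesz comparison beyond the range of monotonicity]\label{thm:riesz}
For every $a_0\in(0,1)$ there is $N_1(a_0)$ such that, if $N\ge N_1(a_0)$ and $a_0\le a\le b\le1$, then
\begin{equation}\label{eq:riesz}
 \int_0^\infty M(r)\,r^{-N-1}\log\frac1r\,dr\ge e^{-N}D_\Gamma(E,F)\ge0 .
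\end{equation}
\end{theorem}
\begin{proof}
Constants depend only on $a_0$, and $N$ is large.

\emph{Step 1: splitting the kernel.}
By Lemma~\ref{lem:lens} there is $c_1\in(0,a_0]$ such that
\begin{equation}\label{eq:c1}
 U^H_b(a)\le e^{-c_1N},\qquad U^H_a(b)\le e^{-c_1N}W_a(b),\qquad
 \int_{B_a}U^H_b\le e^{-c_1N}a^N .
\end{equation}
For the last bound, use the lemma on $B_a\setminus B_{a/2}$ and $U_b^H\le1$ on $B_{a/2}$. Put
\[
 \delta=\frac{c_1}{20},\qquad\theta=\exp\bigl(-N\min\{\delta,c(\delta)/2\}\bigr),
\]
with $c(\delta)$ from Lemma~\ref{lem:lens}. Define $\kappa$ by $\kappa(\infty)=0$ and
\[
 -\kappa'(r)=r^{-N-1}\Bigl(\log\frac1r-\theta r^2\Bigr)\one_{\{r>1-\delta\}} .
\]
Since $\theta\le\delta$, the left side of \eqref{eq:riesz} is at least $\theta D_\Gamma+D_\kappa$. It suffices to prove
\begin{equation}\label{eq:kappagoal}
 D_\kappa\ge-\tfrac12\theta D_\Gamma .
\end{equation}
The kernel $\kappa$ is nonincreasing up to a point of $(e^{-\theta},1)$ and then increases to $0$. So its positive part $\kappa_+$ is nonincreasing. From the definition,
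\begin{equation}\label{eq:kappa}
 \kappa\ge-H,\qquad|\kappa|+|\kappa'|\le e^{2\delta N}H .
\end{equation}

\emph{Step 2: reduction to small asymmetry.}
The Riesz inequality for $\kappa_+$, together with \eqref{eq:kappa} and \eqref{eq:c1}, gives $D_\kappa\ge-e^{-c_1N}a^N$. We may therefore assume $\theta D_\Gamma\le2e^{-c_1N}a^N$. Choose the origin by Lemma~\ref{lem:center}, with $e^{\varepsilon N}=\theta^{-1/2}$. Then
\begin{equation}\label{eq:apriori}
 \mathcal S\le\theta^{-1/2}D_\Gamma,\qquad\A_0(E)+\A_0(F)\le e^{-4c_1N/5}.
\end{equation}

\emph{Step 3: the linear terms.}
Let $(\beta,\rho_0)$ be $(b,a)$ or $(a,b)$, and let $U=U^\kappa_\beta$. We claim that, for all $\rho\ge0$,
\begin{equation}\label{eq:sign}
 \operatorname{sgn}(\rho_0-\rho)\bigl(U(\rho)-U(\rho_0)\bigr)
 \ge-3\theta^2\,W_\beta(\min\{\rho,\rho_0\})\min\{1,N|\rho-\rho_0|\}.
\end{equation}
The potential $U^H_\beta$ is nonincreasing and $|(\log U_\beta^H)'|\le N$. By \eqref{eq:kappa} and \eqref{eq:c1},
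\[
 |U|+|U'|\le e^{2\delta N+1}U^H_\beta(\rho_0)\le\theta^2W_\beta(\rho_0)\qquad\text{on }[\rho_0-1/N,\infty).
\]
This proves \eqref{eq:sign} on that interval. For smaller $\rho$ it suffices to show $U(\rho)\ge-2\theta^2W_\beta(\rho)$. If $|\rho-\beta|\le1-\delta$, then $U(\rho)\ge-U^H_\beta(\rho)\ge-\theta^2W_\beta(\rho)$ by Lemma~\ref{lem:lens}. Otherwise, since $\rho\le1$ and $\beta\ge\delta$, we have $\rho<\rho_1:=\beta-1+\delta$ and $W_\beta(\rho)=1$. On $(0,\rho_1)$, Lemma~\ref{lem:slope} gives $-U'(t)\ge t(t^2/2-\theta)$. Hence $U(\rho)\ge U(\rho_1)-\theta^2\ge-2\theta^2$, where Lemma~\ref{lem:lens} is applied at $\rho_1$. This proves \eqref{eq:sign}.

Since $\int f=\int g=0$, integrating \eqref{eq:sign} against $|f|$ and $|g|$ gives
\[
 L_\kappa(E;b)+L_\kappa(F;a)\ge-CN\theta^2\mathcal S .
\]

\emph{Step 4: the bilinear term.}
Split $f$ and $g$ at width $1/N$. On the two shells $H(|x-y|)$ is comparable to $H(|a\hat x-b\hat y|)$. As $|B_b\setminus B_{b(1-1/N)}|\ge b^N/2$, the spherical mean of the last kernel is at most $Cb^{-N}U^H_b(a)$. By the Schur test, \eqref{eq:shell} and \eqref{eq:c1},
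\[
 |\langle f_1,\kappa g_1\rangle|\le CNe^{(2\delta-c_1)N}\mathcal S .
\]
By \eqref{eq:fraenkel}, \eqref{eq:shell} and \eqref{eq:apriori}, the rest of $\langle f,\kappa g\rangle$ is bounded in absolute value by
\[
 e^{2\delta N}\bigl(\|f_2\|_1\|g\|_1+\|f\|_1\|g_2\|_1\bigr)
 \le CN^{3/2}e^{(2\delta-2c_1/5)N}\mathcal S .
\]
Both bounds are at most $\theta^2\mathcal S$, because $\theta^2\ge e^{-c_1N/10}$. Now \eqref{eq:expand} and \eqref{eq:apriori} give $D_\kappa\ge-CN\theta^{3/2}D_\Gamma$, which implies \eqref{eq:kappagoal}.
\end{proof}

\section{The P\'olya--Szeg\H{o} inequality and its equality cases}\label{sec:main}
\subsection{Estimates for a pair of levels}
\begin{proposition}[Three ranges of radii]\label{prop:pairs}
There is an absolute constant $C_0\ge2$ with the following property. Let $N\ge C_0$, $q\le2N$ and $\Lambda=C_0^N$, and let $F$ be admissible. Then
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
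\item $D_k(E,F)\ge\Lambda^{-1}\bigl(\A(E)+\A(F)\bigr)$ if $a\ge1/4$;
\item $D_k(E,F)\ge\Lambda^{-1}a^{N+2}\A(E)$ if $b\le1/4$;
\item $D_k(E,F)\ge-\Lambda a^{N-4}\min\{\A(E),\A(F)\}$ if $a\le1/32$ and $b\ge1/4$.
\end{enumerate}
\end{proposition}
\begin{proof}
All constants are absolute. Part (i) follows from \eqref{eq:kbounds}, Theorem~\ref{thm:riesz} and Lemma~\ref{lem:center}, with $a_0=1/4$.

For (ii), let $K=k$ on $(0,1/2]$ and $K(r)=k(1/2)(2r)^{2-N}$ for $r>1/2$. Then $K\ge k$, since $r^{N-2}k(r)$ decreases where it is positive. Also $-K'\ge r^{1-N}$, since $k(1/2)\ge2^{N-1}/N$. As $a+b\le1/2$,
\[
 D_k=D_K+\langle\one_E,(K-k)\one_F\rangle\ge D_\Gamma ,
\]
and Proposition~\ref{prop:newton} applies.

For (iii), let $\kappa(r)=k(\max\{r,1/16\})$. Then $D_k\ge D_\kappa$ and $|\kappa|\le C^N$. Fix any origin, and put $x=\|f\|_1/a^N$ and $y=\|g\|_1/b^N$.

Let $U=U_b^\kappa$. Since $b\le1\le R$, Lemma~\ref{lem:slope} gives $-U'(\rho)\ge\rho^3/2$ on $[0,1/8]$. The kernel $\kappa_+$ is nonincreasing and $\kappa\ge-q^{-2}$. For $\rho\ge1/8$ and large $N$ we therefore have
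\[
 U(\rho)\le U^{\kappa_+}_b(1/8)\le U(1/8)+q^{-2}\le U(1/16).
\]
Thus $U\le U(2a)$ on $[2a,\infty)$, where $f\ge0$. By \eqref{eq:fraenkel},
\[
 L_\kappa(E;b)\ge\int_0^{2a}m_E\,(-U')\,d\rho\ge\frac{a^{N+4}x^2}{64N}.
\]

By \eqref{eq:slope}, $U^\kappa_a$ is nonincreasing on $[0,1/8]$. On $[1/8,\infty)$ we use \eqref{eq:series}, and apply Lemma~\ref{lem:iso} with $\nu=q+2j$ to the logarithmic part of the $j$th term. Keeping only the term with $d_1$, and using \eqref{eq:fraenkel} for $F$, we obtain
\[
 L_\kappa(F;a)\ge\frac{a^{N+2}}2\int_{1/8}^\infty m_F(\rho)\rho^{-q-3}d\rho\ge C^{-N}a^{N+2}y^2 .
\]
Hence, by \eqref{eq:expand},
\[
 D_k\ge a^N\bigl[C^{-N}a^4(x^2+y^2)-C^Nxy\bigr]\ge-C^{3N}a^{N-4}\min\{x^2,y^2\}.
\]
The origin was arbitrary, and \eqref{eq:fraenkel} gives (iii).
\end{proof}

\subsection{The main theorem}
\begin{theorem}[Schwarz comparison at both sharp thresholds]\label{thm:main}
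For every $1<p<\infty$ there is $N_0(p)$ with the following property. Let $N\ge N_0(p)$ and $0<s<1$, and let $0\le u\in\X$ satisfy
\[
 \diam(\esssupp u)\le2\Rmon\qquad\text{or}\qquad|\{u>0\}|\le|B_{\Rpos}| .
\]
Then $u^*\in\X$ and $\Lsp(u^*)\le\Lsp(u)$. Equality holds if and only if $u=u^*(\cdot-z)$ almost everywhere for some $z\in\R^N$.
\end{theorem}
\begin{proof}
After the normalization of Section~\ref{sec:prelim} and a change on a null set, every $E_t$ is admissible. Put $a_0=C_0^{-2p-2}/32$, and take $N\ge\max\{C_0,N_1(a_0),6p+4\}$. Then $q\le2N$.

Write $a(t)=|E_t|^{1/N}$ and $\A(t)=\A(E_t)$, with $\A(t)=0$ for null levels. Choose $T\in[0,\infty)$ so that $a(t)>1/4$ for $0<t<T$ and $a(t)\le1/4$ for $t>T$. We divide the double integral in \eqref{eq:layer} according to the position of $T$.

\emph{Step 1: the gains.}
By Proposition~\ref{prop:pairs}(i), and since $t^{p-1}+(T-t)^{p-1}\ge(T/2)^{p-1}$, the pairs $t'<t<T$ contribute at least
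\[
 \mathcal G_1=\Lambda^{-1}(T/2)^{p-1}\int_0^T\A(t')\,dt' .
\]
By part (ii), the pairs $T<t'<t$ contribute at least
\[
 \mathcal G_2=\Lambda^{-1}\int_T^\infty(t-T)^{p-1}a(t)^{N+2}\A(t)\,dt .
\]
Pairs $t'<T<t$ with $a(t)\ge a_0$ contribute a nonnegative amount, by Theorem~\ref{thm:riesz} and \eqref{eq:kbounds}. It remains to treat $t'<T<t$ with $0<a(t)<a_0$. For these pairs we use part (iii), and we put $\chi(t)=2^{p+2}\Lambda^2a(t)^{-6}$.

\emph{Step 2: levels with $t\ge\chi(t)T$.}
Here $T/(t-T)\le2/\chi(t)\le1$. Since $(1+x)^{p-1}-1\le2^px$ on $[0,1]$,
\[
 \int_0^T(p-1)(t-t')^{p-2}dt'=t^{p-1}-(t-T)^{p-1}\le\frac{2^{p+1}}{\chi(t)}(t-T)^{p-1}.
\]
Bounding the minimum in (iii) by $\A(t)$, we find that these pairs contribute at least $-\mathcal G_2/2$.

\emph{Step 3: levels with $t<\chi(t)T$.}
Here
\[
 \Lambda a(t)^{N-4}\le\Lambda a(t)^{N-4}\chi(t)^p(T/t)^p\le\vartheta\,(T/t)^p,
 \qquad\vartheta=2^{p(p+2)}\Lambda^{2p+1}a_0^{N-4-6p}.
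\]
For $t'<T$, integration by parts gives
\[
 \int_T^\infty(p-1)(t-t')^{p-2}(T/t)^p\,dt\le pT^p\int_T^\infty t^{-2}dt=pT^{p-1}.
\]
Bounding the minimum in (iii) by $\A(t')$, we find that these pairs contribute at least $-p\,2^{p-1}\vartheta\Lambda\,\mathcal G_1$. By the choice of $a_0$, we have $\vartheta\Lambda=C(p)\,32^{-N}$. For $N\ge N_0(p)$ the contribution is therefore at least $-\mathcal G_1/2$.

\emph{Step 4: conclusion and rigidity.}
We have proved
\[
 \mathcal E_k(u)-\mathcal E_k(u^*)\ge p\,(\mathcal G_1+\mathcal G_2)\ge0 .
\]
If the two energies are equal, then $\A(t)=0$ for almost every $t$. Almost every nonnull $E_t$ is then a ball of radius at most $1$, so the support of $u$ has diameter at most $2\le2R$. By (K5), $u$ is a translate of $u^*$. The converse is clear.
\end{proof}

\subsection{A bound uniform in both exponents}
\begin{theorem}[Asymptotic doubling]\label{thm:uniform}
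For every $\varepsilon\in(0,1)$ there is $N_2(\varepsilon)$ such that, for all $N\ge N_2(\varepsilon)$, $1<p<\infty$ and $0<s<1$,
\[
 \Vsch\ge|B_{(1-\varepsilon)\Rmon}|,\qquad\Dsch\ge2(1-\varepsilon)\Rmon .
\]
\end{theorem}
\begin{proof}
Take $R=1$ and $b\le1-\varepsilon$. If $a\ge\varepsilon/2$, then $D_k\ge0$ by Theorem~\ref{thm:riesz} and \eqref{eq:kbounds}. Otherwise $a+b\le1-\varepsilon/2\le e^{-1/q}$ for $N\ge2/\varepsilon$. The negative part $k_-$ then vanishes at all distances between $B_a$ and $B_b$, so $D_k=D_{k_+}+\langle\one_E,k_-\one_F\rangle\ge0$. Now \eqref{eq:layer} gives the first claim. The second follows from the isodiametric inequality.
\end{proof}

\section{Optimality of the thresholds}\label{sec:sharp}
\begin{proposition}[A distant-bump counterexample]\label{prop:sharp}
Let $N\ge1$, $1<p<\infty$, $0<s<1$ and $V>|B_{\Rpos}|$. There is $0\le u\in C_c^\infty(\R^N)$ with $|\{u>0\}|<V$ and $\Lsp(u^*)>\Lsp(u)$.
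\end{proposition}
\begin{proof}
Take $\Rpos=1$. Choose $1<r_0<r_1$ and $\sigma>0$ with $r_1^N+(2\sigma)^N<V$. Let $v_0,v_1,w$ be smooth, nonnegative, radial and nonincreasing. We require that $v_0=1$ on $B_{r_0}$ and $v_0=0$ off $B_{r_1}$, that $v_1=1$ on $B_\sigma$ and $v_1=0$ off $B_{2\sigma}$, and that $w\not\equiv0$ vanishes off $B_{(r_0-1)/2}$. For $h>0$ and large $|z|$ put
\[
 u=v_0+v_1(\cdot-z)+hw .
\]
In \eqref{eq:layer}, pairs of levels below $1$ contribute a finite amount independent of $h$. Levels above $1$ are concentric balls, so their pairs contribute zero.

For $t'<1<t$ we have $E_{t'}=B_\beta\cup B_{\sigma'}(z)$ with $\beta\ge r_0$ and $\sigma\le\sigma'\le2\sigma$. Rearrangement replaces $B_{\sigma'}(z)$ by an annulus $S$ of equal measure around $B_\beta$. The distances between $E_t$ and $S$ lie in a fixed compact subset of $(1,\infty)$, on which $k\le-2c<0$. Since $k(\infty)=0$, a fixed large $z$ gives
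\[
 D_k(E_t,E_{t'})=\langle\one_{E_t},k\one_S\rangle-\langle\one_{E_t},k\one_{B_{\sigma'}(z)}\rangle\le-c\,\sigma^N|E_t| .
\]
These pairs contribute at most $-2c\,\sigma^N\int\bigl[(1+hw)^p-1-(hw)^p\bigr]dx$ to the energy gap. As $p>1$, this tends to $-\infty$ when $h\to\infty$.
\end{proof}

\begin{corollary}[Exact thresholds]\label{cor:thresholds}
For $N\ge N_0(p)$ and every $0<s<1$,
\[
 \Dsch=2\Rmon,\qquad\Vsch=|B_{\Rpos}| .
\]
\end{corollary}
\begin{proof}
Theorem~\ref{thm:main} gives the lower bounds. The upper bounds are Proposition~\ref{prop:sharp} and the inequality $\Dsch\le2\Rmon$ of \cite[Corollary~7.14]{H}.
\end{proof}

\begin{corollary}[The fractional deficit increases with the order]\label{cor:order}
Write $[u]_{s,p}^p=\iint|u(x)-u(y)|^p|x-y|^{-N-sp}dx\,dy$. Let $N\ge N_0(p)$ and $0<s_1<s_2<1$. If $0\le u\in W^{s_2,p}(\R^N)$ and $|\{u>0\}|\le|B_1|$, then
\[
 [u]_{s_1,p}^p-[u^*]_{s_1,p}^p\le[u]_{s_2,p}^p-[u^*]_{s_2,p}^p,
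\]
with equality only for translates of $u^*$. The statement fails if $|B_1|$ is replaced by a larger number.
\end{corollary}
\begin{proof}
Take $C_t\equiv1$, so that $\Rpos=1$ for every $s$. By Fubini's theorem, the right side minus the left side is $2p\int_{s_1}^{s_2}\bigl(\Lsp(u)-\Lsp(u^*)\bigr)ds$. Apply Theorem~\ref{thm:main}. For the last assertion use Proposition~\ref{prop:sharp}, with $s_1,s_2$ close to $s$.
\end{proof}

\section{Concluding discussion}
For $N\ge N_0(p)$, Schwarz rearrangement lowers the energy up to twice the diameter at which polarization and Steiner symmetrization cease to do so. The two thresholds have different obstructions. Under a diameter bound, a small core gains by leaving the center of a ball of radius greater than $\Rmon$, as in \cite{H}. Under a measure bound, the part of the support beyond distance $\Rpos$ from a tall core gains by moving far away.

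Lemma~\ref{lem:iso} needs only $N\ge6$, and Proposition~\ref{prop:sharp} holds in every dimension. The large dimension is needed mainly in Theorem~\ref{thm:riesz} and in Step 3 of Theorem~\ref{thm:main}. Those arguments lose too much in their constants to decide the low-dimensional cases, including $N=p=2$.

\appendix
\section{A Faber--Krahn inequality}
For an open set $\Omega$ of finite measure, let $\lambda(\Omega)$ be the infimum of $\Lsp(u)/\|u\|_p^p$ over real-valued $0\ne u\in\X$ vanishing outside $\Omega$. Let $\Omega^*$ be the centered ball of equal measure. For $p=2$ and sufficiently small measure, the next inequality is proved in every dimension in \cite{CCH}. We adapt their treatment of sign-changing functions.

\begin{corollary}[Faber--Krahn up to the measure threshold]\label{cor:FK}
After increasing $N_0(p)$, one has $\lambda(\Omega)\ge\lambda(\Omega^*)$ whenever $N\ge N_0(p)$, $0<s<1$ and $0<|\Omega|\le|B_{\Rpos}|$.
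\end{corollary}
\begin{proof}
Take $\Rpos=1$ and $V=|\Omega|\le1$. Put
\[
 k_0=qk=r^{-q}\log(1/r)\ge-1/N,\qquad K=r^{-q}+sp\,k_0\ge-1 .
\]

\emph{Step 1: a coercivity bound.}
Let $w\ge0$ be radial, nonincreasing and supported in $B_1$. The potential $\int_{|y|>1}K(|x-y|)\,dy$ vanishes at $x=0$. By \eqref{eq:slope}--\eqref{eq:mean}, its radial derivative in $B_1$ is at least $N|x|$. For $|x|<1/8$ and $1/2<|x-y|<3/4$ we have $K\ge|x-y|^{-N}$ and $w(y)^p\le(8/3)^N\|w\|_p^p$. Hence, for large $N$,
\[
 \mathcal E_K(w)\ge N\int|x|^2w^p-2\|w\|_p^p
 +N\log\tfrac32\Bigl(2^{1-p}\int_{B_{1/8}}w^p-3^{-N}\|w\|_p^p\Bigr)\ge c_pN\|w\|_p^p .
\]

\emph{Step 2: dependence on the volume.}
Let $\mu(v)$ be the infimum of $\mathcal E_{k_0}(w)/\|w\|_p^p$ over such $w\in\X$ supported in the centered ball of measure $v$. For $w_t=w(\cdot/t)$, scaling gives
\[
 -t\,\frac d{dt}\frac{\mathcal E_{k_0}(w_t)}{\|w_t\|_p^p}=\frac{\mathcal E_K(w_t)}{\|w_t\|_p^p}.
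\]
By Step 1, $\mu(v)\ge\mu(V)+c_p\log(V/v)\ge\mu(V)+c_p(V-v)$ for $0<v\le V$.

\emph{Step 3: sign changes.}
Let $u$ vanish outside $\Omega$, with $\|u\|_p=1$. Put $m_\pm=\|u_\pm\|_p^p$ and $v_\pm=|\{u_\pm>0\}|$, so that $v_++v_-\le V$. The difference $\mathcal E_{k_0}(u)-\mathcal E_{k_0}(u_+)-\mathcal E_{k_0}(u_-)$ equals
\[
 2\iint\bigl[(u_+(x)+u_-(y))^p-u_+(x)^p-u_-(y)^p\bigr]k_0(|x-y|)\,dx\,dy
 \ge-\frac{2^{p+1}}N(m_+v_-+m_-v_+).
\]
Theorem~\ref{thm:main}, applied to $u_\pm$, and Step 2 give
\[
 \mathcal E_{k_0}(u)\ge\mu(V)+\Bigl(c_p-\frac{2^{p+1}}N\Bigr)(m_+v_-+m_-v_+)\ge\mu(V).
\]
The functions defining $\mu(V)$ are competitors for $\lambda(\Omega^*)$, and the claim follows.
\end{proof}

\end{document}
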